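# Exact threshold and delay laws for the response of a thin layer of polar two-level atoms to a videopulse

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The delayed radiation of a thin layer of two-level atoms with permanent dipole moments, so far known from numerical modeling, is treated analytically for every non-zero Stark parameter μ and every coupling constant κ > 0. The critical local field parameter is γ_c = ρ³, where (1+μ²)ρ³(2+ρ) = 1+2ρ. The delay is C(γ_c−γ)^{−1/2} + O(1) with an explicit constant C. The area and fluence of the delayed pulse are obtained in closed form, and this pulse is unipolar exactly when κ² ≥ 4(1−γ_c). The least incident fluence is found, together with a necessary and sufficient condition for an instantaneous videopulse to produce the effect. Finally, it is proved that much longer delays are possible. For every k there is a mixture of at most 2k+1 sorts of atoms whose delay grows as (γ_c−γ)^{−1+1/(2k)}.

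## 1. INTRODUCTION

A videopulse is a burst of electric field that has no carrier frequency [1]. Its interaction with atoms has to be described without the rotating wave approximation, and it is sensitive to the permanent dipole moments of the levels [2,3]. If the atoms form a layer thinner than the pulse, the wave equation reduces to a local coupling relation [4], to which the Lorentz field must be added [5].

Elyutin and Maimistov [6] combined these features. They found numerically that a dense layer can stay almost silent long after the videopulse and then emit a short signal. For μ = −1 they fitted the delay by a reciprocal power of the distance to the critical value γ_c = 0.4587, and they explained it by analogy with a pendulum.

A later analytical study of the layer [7] omits the local field, and the effect is absent there. Slowing down was also computed for ferroelectric films [8] and analyzed for driven spin ensembles in a cavity [9]. Unipolar radiation from thin layers has been obtained by other mechanisms [10]. In scalar equations, the passage time through an ordinary or degenerate saddle-node is known [11]. To our knowledge, no formula for the threshold or delay of [6] is available, nor any proof that a videopulse produces the effect.

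This work has two aims. The first is to determine the effect exactly: its threshold (12), its delay (17), the emitted pulse (18), (19), and the pulses that excite it (Section 6). The second is to go beyond it. We show that the choice of the atomic spectrum can raise the exponent of the delay from 1/2 to values arbitrarily close to 1 (Section 7).

## 2. THE MODEL. ENERGY BALANCE

Let the layer contain finitely many sorts of atoms, with different frequencies ω_j > 0, fractions ν_j > 0 and common dipole matrix elements. Angle brackets denote the average with weights ν_j, and a dot denotes the derivative with respect to the normalized time τ. The unit Bloch vector of each sort obeys

$$\dot r_1=-(\omega+\mu e)r_2,\qquad \dot r_2=(\omega+\mu e)r_1+e\,r_3,\qquad \dot r_3=-e\,r_2 . \tag{1}$$

The polarization p and the field e acting on the atoms are

$$p=\langle r_1-\mu(1+r_3)\rangle,\qquad y=-\dot p=\langle\omega r_2\rangle,\qquad e=e_0+\kappa y+\gamma p . \tag{2}$$

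Here e₀(τ) is the incident field multiplied by the Fresnel coefficient, and γ > 0 is the local field parameter. The transmitted field is e₀ + κy, so the layer itself radiates κy. Before the pulse all atoms are in the ground state (0,0,−1). For one sort with ω = 1, which we call the homogeneous layer, (1) and (2) are equations (14) of [6]. As in that work, relaxation is neglected.

Reversing the signs of r₁, r₂, e₀ and μ leaves the system unchanged. The sign of μ therefore only fixes the polarity of the pulses, and we put

$$\mu=-m<0,\qquad s^2=1+m^2 .$$

Differentiation with the help of (1) and (2) gives the energy balance

$$W=\langle\omega(1+r_3)\rangle-\tfrac12\gamma p^2,\qquad \dot W=-\kappa y^2-e_0y . \tag{3}$$

After the pulse, W can only decrease.

## 3. REST POINTS. CRITICAL LOCAL FIELD

In a constant field x the Bloch vector precesses about **Ω** = (−x, 0, ω−mx). The precession frequency R satisfies

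$$R^2=x^2+(\omega-mx)^2,\qquad RR'=s^2x-m\omega,\qquad R'^2=s^2-\omega^2/R^2 . \tag{4}$$

We call **r** = −**Ω**/R the lower state and **r** = **Ω**/R the upper state. If all atoms are in their lower states, the polarization is

$$P(x)=m+\langle R'\rangle,\qquad P(0)=0,\qquad P'(x)=\langle\omega^2/R^3\rangle>0 . \tag{5}$$

Such a state is a rest point of the free layer when x = γP(x). Apart from the ground state x = 0, this means

$$\Gamma(x)=\gamma,\qquad \Gamma(x)=x/P(x). \tag{6}$$

The function Γ is positive and analytic, and it tends to infinity as x → ±∞.

Near such a rest point, the polarization deviations q_j of the separate sorts obey

$$\ddot q_j+R_j^2q_j=\frac{\omega_j^2}{R_j}\big(\gamma\langle q\rangle-\kappa\langle\dot q\rangle\big). \tag{7}$$

Take a mode proportional to exp(λτ), multiply (7) by the complex conjugate of R_jq_j/ω_j², and average:

$$\lambda^2\Big\langle\frac{R|q|^2}{\omega^2}\Big\rangle+\kappa\lambda|\langle q\rangle|^2+\Big[\Big\langle\frac{R^3|q|^2}{\omega^2}\Big\rangle-\gamma|\langle q\rangle|^2\Big]=0 . \tag{8}$$

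If γP′(x) ≤ 1, the square bracket is non-negative by the Cauchy inequality, so Re λ ≤ 0. A non-zero imaginary λ requires ⟨q⟩ = 0. This is impossible when the R_j are all different, because (7) then allows only one non-zero q_j.

A zero eigenvalue occurs only for γP′ = 1. It is simple, since the characteristic function 1 − (γ−κλ)⟨ω²/(R(λ²+R²))⟩ has derivative κP′ > 0 there. Thus, for different R_j, the rest point is stable if γP′ < 1. If γP′ = 1, it has one zero eigenvalue and all its other modes are damped. In particular, the ground state is stable for γ < Γ(0).

Now consider the homogeneous layer. With u = r₃ − mr₁ and z = 1 + r₃, its equations are

$$\dot p=-y,\qquad \dot u=(m-s^2e)y,\qquad \dot y=p-mz+eu, \tag{9}$$

$$u^2+(p-m)^2+s^2y^2=s^2,\qquad s^2z=1+u+mp,\qquad W=z-\tfrac12\gamma p^2 . \tag{10}$$

The lower states form the arc y = 0, u = −1/R < 0. The upper states form the arc y = 0, u > 0.

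To find the shape of Γ, put H = xP′ − P = x²(1/Γ)′. We have H(0) = 0, H(+∞) = −m−s and H′ = −3xR′/R⁴, and R′ changes sign only at x = m/s². Hence H has exactly one non-zero root x_c > m/s². It is positive for x < x_c, x ≠ 0, and negative for x > x_c. So Γ has a single minimum γ_c = Γ(x_c) < Γ(0) = 1. We denote the corresponding lower state by F.

Let ρ = R(x_c). The condition H = 0 gives γ_c = ρ³ and x_c = ρ³(m+R′). Inserting x_c = (ρR′+m)/s² and using (4), we obtain

$$(\rho R')^3=(s^2\rho^2-1)^{3/2}=m(1-s^2\rho^3). \tag{11}$$

The left side is positive, so ρ < 1. Square (11) and use the identity

$$(s^2\rho^2-1)^3-m^2(1-s^2\rho^3)^2=s^2(1-\rho)^2\big[s^2\rho^3(2+\rho)-1-2\rho\big].$$

This gives the threshold

$$\boxed{\ \gamma_c=\rho^3,\qquad 1+\mu^2=\frac{1+2\rho}{\rho^3(2+\rho)},\qquad 0<\rho<1 .\ } \tag{12}$$

The fraction decreases from ∞ to 1 on this interval, so the root is unique. The energy W has the same form as that of a uniaxial magnetic particle in an oblique field, and (11) is the Stoner–Wohlfarth astroid [12] in the present variables.

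From (11) and (12) we get R′(x_c) = m/(1+ρ) and m²ρ³(2+ρ) = (1−ρ)(1+ρ)³. The polarization and energy at F, for γ = γ_c, are then

$$p_c=\frac{x_c}{\gamma_c}=m\,\frac{2+\rho}{1+\rho},\qquad W_c=\tfrac12(1-\rho)^2(2+\rho). \tag{13}$$

We will also use two consequences:

$$m<s^2x_c=m\,\frac{1+2\rho}{1+\rho}<2m,\qquad p_c<2m .$$

Rest points on the upper arc satisfy x = γ(m−R′(x)). The right side decreases, so there is exactly one such point. It is the maximum of W, because by (3) the maximum is a rest point, and by (10) it cannot lie on the lower arc.

By (3), the limit set of any free trajectory lies in y = 0, and by (1) it then consists of rest points. There are finitely many of these, so every free trajectory converges to one of them. Therefore, *for γ < γ_c the homogeneous layer returns to the ground state from every state except the energy maximum, while for γ > γ_c it has a stable polarized state.* The latter is the root x > x_c of (6), where H < 0 and hence γP′ < 1.

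## 4. THE DELAY LAW

This section applies to any mixture. Let Γ have a local minimum γ_c at x_c > 0, with the R_j(x_c) all different, and let F be the corresponding lower state. Write

$$x=\gamma p=x_c+\eta,\qquad \varepsilon=\gamma_c-\gamma,\qquad \Gamma(x)=\gamma_c+\beta\eta^{2k}+\dots,\quad\beta>0 . \tag{14}$$

At the minimum γ_cP′(x_c) = 1, so F has one zero mode and all its other modes are damped.

We use the centre manifold theorem in the following form [13]. Near such a point there is a family of invariant curves, tangent at F to the zero mode, which is jointly smooth in the coordinate and in ε to any prescribed finite order. A neighbourhood of F is continuously fibred over these curves. As long as it stays in this neighbourhood, a trajectory approaches the trajectory issuing from the base of its fibre exponentially and uniformly in ε. The fibre through F at ε = 0 is the strong stable manifold S, a smooth hypersurface transverse to the zero mode.

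By (7), the zero mode is tangent to the curve of lower states. Hence p is a coordinate on the centre manifold, and there d/dτ = −y∂_p. Below, φ stands for various smooth functions that vanish at η = ε = 0.

For each sort, ωr₂ = y∂_p(r₁+mr₃), so r₂² = yφ. The lower states have r₂ = 0, so ∂_p r₂ vanishes at F. The second equation of (1) then becomes

$$(\omega-me)r_1+er_3=-y\,\partial_pr_2=y\varphi .$$

Up to a smooth non-zero factor, the left side is the angle between −**Ω**(e) and the projection of **r** on the plane r₂ = 0. The polarization of each sort is a smooth function of e, this angle and r₂². It equals its lower-state value when the last two vanish. Consequently

$$p=P(e)+y\varphi=P(x+\kappa y)+y\varphi=P(x)+\frac{\kappa}{\gamma_c}\,y\,(1+\varphi).$$

Since p − P(x) = x(Γ−γ)/(γΓ) and η̇ = −γy, the motion on the manifold obeys

$$\kappa\dot\eta=-x_c\,[\Gamma(x)-\gamma]\,(1+\varphi). \tag{15}$$

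At ε = 0 the half η > 0 approaches F, and the half η < 0 leaves it. Let B be the set of states whose free trajectories at ε = 0 enter the neighbourhood on a fibre with base η > 0. This set is open. By transversality, it contains all lower states with field slightly above x_c.

We call a pulse of finite duration a *trigger* if, at γ = γ_c, it takes the layer from the ground state into B. Sufficiently small changes of a trigger in the norm ∫|e₀|dτ give a trigger again. Section 6 shows that triggers exist.

Apply a fixed trigger at small ε > 0. By continuity, after a fixed time the trajectory is near the manifold and the base of its fibre is near a fixed η₁ > 0. Define the delay T as the moment when it then reaches η = −δ, for a small fixed δ. Exponential tracking and (15) give

$$T=\frac{\kappa}{x_c}\int_{-\delta}^{\eta_1}\frac{d\eta}{[\Gamma(x_c+\eta)-\gamma](1+\varphi)}+O(1).$$

Substitute η = (ε/β)^{1/(2k)}ξ. The integrand in ξ is bounded by a multiple of 1/(1+ξ^{2k}), so dominated convergence yields

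$$T=\frac{\pi\kappa\,[1+o(1)]}{k\,x_c\,\beta^{1/(2k)}\sin(\pi/2k)}\;\varepsilon^{-1+1/(2k)} . \tag{16}$$

By (15), the radiated field is O(ε) during all but an arbitrarily small fraction of this time. At τ = T it has a size independent of ε. The long silence is thus followed by a signal of finite amplitude.

For k = 1 the error can be sharpened. With D = ε + βη², the integrand equals 1/D + c₁η/D + c₂η³/D² + O(1) uniformly, with constants c₁ and c₂. The odd terms cancel on a symmetric interval, so T = πκ/(x_c√(βε)) + O(1).

For the homogeneous layer,

$$\beta=-\frac{\gamma_c^2P''(x_c)}{2x_c}=\frac{3\rho^2m}{2x_c(1+\rho)}>0,$$

so k = 1. Since mx_c = (1−ρ)(1+ρ)², we have x_c²β = (3/2)ρ²(1−ρ²). Therefore, *for every trigger of the homogeneous layer,*

$$\boxed{\ T=\sqrt{\frac23}\;\frac{\pi\kappa}{\rho\sqrt{1-\rho^2}}\;\frac1{\sqrt{\gamma_c-\gamma}}+O(1).\ } \tag{17}$$

The shape and amplitude of the trigger affect only the bounded term.

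## 5. SHAPE OF THE DELAYED PULSE

Take the homogeneous layer at γ = γ_c, and mark with an asterisk the trajectory that leaves F along η < 0. Its energy is below W_c, so by Section 3 it ends in the ground state.

As ε → 0, the state at time T tends to a point of this trajectory. The ground state is asymptotically stable, so the signal measured from T converges uniformly to κy_*. *The limiting delayed pulse is the same for all triggers.* By (2) and (3), its electric area and fluence are

$$\int\kappa y_*\,d\tau=\kappa m\,\frac{2+\rho}{1+\rho},\qquad \int(\kappa y_*)^2d\tau=\frac{\kappa}{2}(1-\rho)^2(2+\rho). \tag{18}$$

We now decide when this signal is itself a videopulse, that is, when it keeps one sign. If κ² < 4(1−γ_c), the ground state is a focus by (7), and y_* changes sign infinitely often.

Otherwise let σ > 0 solve σ² − κσ + 1 − γ_c = 0. We use a trapping region, as is done for monotone travelling fronts [14]:

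$$0<p<p_c,\qquad 0<y<\sigma p,\qquad u<-1 .$$

The trajectory starts inside this region, since u = −1/ρ < −1 at F. It cannot return to p = p_c, because p decreases. It cannot reach p = 0 in finite time, because the only such point in the closure of the region is the ground state. Three faces remain.

(a) On y = 0 the atoms are in the lower state of some field x̃ between 0 and x_c. Then

$$\dot y=u(\gamma_cp-\tilde x)=|u|\,p\,[\Gamma(\tilde x)-\gamma_c]>0 .$$

(b) On y = σp we have e = (1+σ²)p, and (9) gives

$$\frac{d}{d\tau}(y-\sigma p)=-mz+(1+\sigma^2)\,p\,(1+u)<0 .$$

(c) On u = −1 we have s²y² = p(2m−p), so y ≤ σp means p ≥ p₁ = 2m/(1+s²σ²). The function

$$s^2e=s^2\gamma_cp+\kappa s\sqrt{p(2m-p)}$$

is concave on [p₁, p_c]. At p₁ it equals s²(1+σ²)p₁ > 2m, and at p_c it exceeds s²x_c > m. Thus s²e > m on the whole face, and u̇ < 0.

The flow points inward on every face, so y_* > 0 for all time. *The limiting delayed pulse is strictly unipolar if and only if*

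$$\kappa^2\ge4(1-\gamma_c). \tag{19}$$

## 6. VIDEOPULSES THAT TRIGGER THE DELAY

Throughout this section γ = γ_c.

**Reduction to unipolar pulses.** The field e₀ rotates all Bloch vectors about the common axis (1,0,m) through the angle sA(τ), where A(τ) is the integral of e₀ up to time τ. In the frame following this rotation, the equations are smooth and contain the pulse only through exp(isA). By Gronwall's inequality, the final state depends continuously on this function in the L¹ norm and on its final value.

This gives a meaning to an instantaneous pulse, or *kick*, as a jump of A. Moreover, any A can be approximated by a step function, every jump can be made positive by adding a multiple of 2π/s, and the result can be smoothed. Since B is open, every trigger can be replaced by a smooth non-negative trigger of the same duration.

**Existence for any mixture.** Let the field e rise linearly, over a long time, from zero to a value slightly above x_c. Each Bloch vector then obeys a linear equation with **Ω** ≠ 0. By the adiabatic theorem [15], it ends arbitrarily close to its lower state, so the layer ends in B. The required pulse is e₀ = e − κy − γ_cp. Hence unipolar triggers always exist.

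The rest of this section concerns the homogeneous layer.

**Short triggers.** A kick of area A takes the ground state to

$$p=0,\qquad u=-\cos sA,\qquad sy=-\sin sA,\qquad W=(1-\cos sA)/s^2 . \tag{20}$$

Choose sA = π/2, and then choose e₀ so that e = m/s². By (9), u remains zero and p − m = s sin ϑ, where dϑ/dτ = 1/s and initially ϑ = −arctan m. The polarization reaches p_c at the time

$$\tau_*=s\Big[\arctan m+\arcsin\frac{m}{s(1+\rho)}\Big]. \tag{21}$$

Slightly later, a second kick turns the state onto the lower arc just beyond F, and hence into B. *For every κ there are smooth unipolar triggers of any duration exceeding τ_\*.*

**A single kick.** After a trigger the energy decreases to W_c, whereas (20) gives at most 2/s². By (12) and (13),

$$\Delta=\frac2{s^2}-W_c=\frac{(2+\rho)(1+\rho)^2(2\rho-1)}{2(1+2\rho)} . \tag{22}$$

A kick can therefore be a trigger only if ρ > 1/2, that is, if μ² < 27/5. Assume this, and consider the rectangle 0 ≤ p ≤ p_c, W_c ≤ W ≤ 2/s².

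Along the lower arc, dW/dp = p[Γ(x̃)−γ_c], so W < W_c there for 0 ≤ p < p_c. On the upper arc u ≥ 1 for 0 ≤ p ≤ p_c. Thus for 0 < p ≤ p_c, by (10) and s²x_c < 2m,

$$W\ge 2/s^2+p\,(m/s^2-\gamma_cp/2)>2/s^2 .$$

So the rectangle lies between the two arcs. The function Y(p,W) = |y| defined by (10) is positive on it, except at the corners (0, 2/s²) and (p_c, W_c). Trajectories with increasing p obey

$$dW/dp=-\kappa Y(p,W). \tag{23}$$

The non-zero eigenvalue at F is −κ/ρ. The branch of S arriving from p < p_c is therefore the solution of (23) that behaves as W − W_c ≈ κ²(p_c−p)²/(2ρ). Follow this branch toward smaller p. We claim that a triggering kick exists exactly when the branch reaches p = 0 at some W < 2/s².

If it does, S crosses the circle of states (20) transversally, and the adjacent arc of this circle on one side belongs to B.

Conversely, a trajectory in B eventually has p > p_c. If it starts from (20), it must cross the rectangle from p = 0 to p = p_c and arrive with W > W_c. It then lies above S near p_c. By uniqueness it lies strictly above S all the way to p = 0, which proves the claim.

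The branch rises as κ increases. This holds near p_c by the expansion above, and the slopes in (23) exclude a first contact between two branches further to the left. The condition in the claim is also open in κ, since S depends continuously on κ and the crossing is transversal. It therefore holds precisely on an interval 0 < κ < κ_*(μ).

Since Y ≤ 1, we have κ_* ≥ Δ/p_c. Also Y² is concave in W, so Y is at least the smaller of its values on the top and bottom sides of the rectangle. That minimum has a positive integral over p, and hence κ_* is finite.

*An instantaneous videopulse can trigger the delay if and only if μ² < 27/5 and κ < κ_\*(μ).* In that case all sufficiently short unipolar pulses with area in a suitable interval are triggers.

**Least fluence.** The balance (3) can be written as

$$\dot W=\frac{e_0^2}{4\kappa}-\kappa\Big(y+\frac{e_0}{2\kappa}\Big)^2 .$$

Every trigger therefore satisfies

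$$\int e_0^2\,d\tau>4\kappa W_c=2\kappa(1-\rho)^2(2+\rho). \tag{24}$$

The constant cannot be improved. To see this we reverse the emission in time, an idea familiar from the excitation of a single atom [16]. The functions p_*(−τ), u_*(−τ), −y_*(−τ) solve (9) with e₀ = 2κy_*(−τ). This solution leads from the ground state to F, and by (18) its fluence is 4κW_c.

It remains to cut off the two infinite tails. Near either end point u ≠ 0, so the last equation of (9) determines e₀ from any prescribed motion p(τ). This e₀ is small when the motion is C²-close to rest. Cubic interpolation of p over a unit time thus joins the ground state to the early tail, and the late tail to a point of B, with arbitrarily small fluence.

Comparing (24) with (18), *the delayed pulse carries less than one quarter of the fluence of e₀, and one quarter can be approached arbitrarily closely.*

## 7. LONGER DELAYS IN A MIXED LAYER

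According to (16), a flatter minimum of Γ gives a longer delay. It is not evident that flat minima can occur, since only positive fractions of atoms are available. We show that every order 2k occurs.

Let P₁ be the function (5) of the homogeneous layer. A sort with frequency ω contributes P₁(x/ω). Put h(t) = e^{−t}P₁(e^t) − 1, where e^t denotes the exponential. Then

$$\frac1{\Gamma(e^t)}-\frac1{\Gamma(0)}=\sum_jc_j\,h(t+t_j),\qquad c_j=\frac{\nu_j}{\omega_j},\quad t_j=-\ln\omega_j . \tag{25}$$

As t → −∞ we have h ≈ (3m/2)e^t, and as t → +∞ we have h → −1. All derivatives of h are O(e^{−|t|}).

The integral I(a) = ∫h(t)e^{−at}dt over the real line is therefore continuous for 0 < a < 1. It tends to −∞ as a → 0 and to +∞ as a → 1, so it vanishes at some a₀. Integration by parts gives

$$\int_{-\infty}^{\infty}h^{(n)}(t)\,e^{-a_0t}\,dt=a_0^n\,I(a_0)=0,\qquad n=0,1,2,\dots \tag{26}$$

Consider the curve **v**(t) = (h, h′, …, h^{(2k)}) in 2k+1 dimensions. Its components are linearly independent. Otherwise h would solve a linear differential equation with constant coefficients and would be an entire function. But P₁ = m + (s²x−m)/R is singular at the zeros x = (m ± i)/s² of R².

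By (26), every non-zero linear form in **v**(t) has zero integral against a positive weight, so it takes both signs. The convex cone generated by the curve thus lies in no half-space, and it must be the whole space.

Choose finitely many t_j whose vectors already generate the whole space with non-negative coefficients. This property survives small displacements of the t_j. We can therefore arrange that ω_i ≠ ω_j and ω_i + ω_j ≠ 2m for i ≠ j. The frequencies R_j(1) = [1+(ω_j−m)²]^{1/2} are then all different.

By Carathéodory's theorem for cones, at most 2k+1 of these vectors, with positive coefficients, suffice to write

$$\sum_jc_j\,\mathbf v(t_j)=(1,0,\dots,0,-1). \tag{27}$$

Take ν_j proportional to c_jω_j. By (25) and (27), the function 1/Γ has a local maximum of order exactly 2k at x_c = 1, and its value there exceeds 1/Γ(0). Thus (14) holds with the prescribed k. Also γ_c < Γ(0), so the ground state is stable for γ near γ_c. Section 6 supplies a trigger, and Section 4 gives the delay.

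*For every μ ≠ 0 and every integer k ≥ 1 there is a mixture of at most 2k+1 sorts of atoms with the following property. For each κ > 0 its ground state is stable near γ_c, and a fixed smooth unipolar pulse of finite duration produces a response with delay*

$$\boxed{\ T\sim C_k\,(\gamma_c-\gamma)^{-1+1/(2k)},\qquad \gamma\uparrow\gamma_c ,\ } \tag{28}$$

*where C_k > 0 is the constant in (16).*

The list of exponents 1/2, 3/4, 5/6, … is complete for the thresholds considered in Section 4. Indeed, Γ is analytic and not constant, so each of its minima has a finite even order. The exponent 1 is approached but is not attained.

The construction proves that such mixtures exist without giving their composition. We do not claim that their triggers are shorter than an optical cycle, or that a mixed layer returns to the ground state after the burst.

## 8. NUMERICAL ESTIMATES

The numbers below are evaluations of the closed formulas. For |μ| = 1, equation (12) becomes 2ρ⁴ + 4ρ³ − 2ρ − 1 = 0, with root ρ = 0.77123.

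| Quantity | Formula | Value |
|---|---|---|
| Critical parameter γ_c | (12) | 0.45872 |
| Leading term of the delay | (17) | 5.225 κ(γ_c−γ)^{−1/2} |
| Area of the delayed pulse | (18) | 1.565 κ |
| Fluence of the delayed pulse | (18) | 0.0725 κ |
| Condition for unipolarity | (19) | κ ≥ 2√(1−γ_c) ≈ 1.471 |
| Sufficient trigger duration | (21) | above τ_* ≈ 1.69 |
| Sufficient condition for a single kick | κ < Δ/p_c | κ < 0.59 |
| Infimum of the incident fluence | (24) | 0.290 κ |

The threshold agrees with the fitted value 0.4587 of the preprint [6] in all four digits. The duration τ_* is about 0.27 of the transition period, so at |μ| = 1 sub-cycle unipolar triggers exist for every κ.

For other Stark parameters, (12) gives γ_c ≈ 1 − 9μ²/8 at small |μ| and γ_c ≈ 1/(2μ²) at large |μ|.

## 9. CONCLUSION

The delayed response of a layer of polar atoms is the passage near a polarized state that is about to appear. For the homogeneous layer we have derived the threshold, the leading term of the delay, and the area and fluence of the emitted pulse in closed form. We have also obtained exact conditions for unipolar emission and for excitation by a single kick, and the sharp lower bound on the incident fluence.

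The inverse square root is not the limit of the effect. Mixtures of atoms with different frequencies realize every exponent 1 − 1/(2k), so that near threshold their delay exceeds that of any homogeneous layer by an unbounded factor.

All results concern the relaxation-free model (1), (2). They apply to a real film while the delay remains shorter than its relaxation times.
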